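\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\sL{\mathscr{L}}\def\sV{\mathscr{V}}
\def\bbA{\mathbb{A}}\def\bbC{\mathbb{C}}\def\bbF{\mathbb{F}}\def\bbG{\mathbb{G}}
\def\bbP{\mathbb{P}}\def\bbQ{\mathbb{Q}}\def\bbT{\mathbb{T}}\def\bbZ{\mathbb{Z}}
\def\cC{\mathcal{C}}\def\cH{\mathcal{H}}
\def\Fb{\overline{\bbF}_q}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sph}{Sph}

\newtheorem{counter}[subsection]{$\!\!$}
\newenvironment{Def}{\begin{counter} {\bf Definition.}}{\end{counter}}
\newenvironment{Prop}{\begin{counter} {\bf Proposition.}}{\end{counter}}
\newenvironment{Lem}{\begin{counter} {\bf Lemma.}}{\end{counter}}
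\newenvironment{Th}{\begin{counter} {\bf Theorem.}}{\end{counter}}
\newenvironment{Pt}{\begin{counter} \rm}{\end{counter}}

\title{\textbf{Supersingular Hecke modules for $GL_2$ and\\ leading terms in Lubin-Tate $(\varphi,\Gamma)$-modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a local field of odd residue characteristic $p$. P\'epin and Schmidt constructed a morphism from the spectrum of the center of the mod $p$ pro-$p$ Iwahori-Hecke algebra of ${\rm GL}_2(F)$ to a scheme of semisimple two-dimensional Galois representations. For $F/\bbQ_p$, they showed that it induces Grosse-Kl\"onne's bijection on supersingular modules. We give a short proof of this theorem, and make explicit the normalization on which it depends. The proof reads off the Galois representation from the leading terms of $\varphi^2$ and $\Gamma$ on a single vector. It uses neither $\psi$-stable lattices nor the classification of irreducible Lubin-Tate $(\varphi,\Gamma)$-modules. That classification follows in a few lines, in every dimension.
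\end{abstract}

\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a non-archimedean local field $F$ whose residue field $\bbF_q$ has characteristic $p$. Write $G_F$ for its absolute Galois group and $\cH^{(1)}_{\bbF_q}$ for the pro-$p$ Iwahori-Hecke algebra of ${\rm GL}_2(F)$ over $\bbF_q$. Extending a construction of Emerton-Gee for $\bbQ_p$ \cite{Em19}, P\'epin and Schmidt \cite{PS} introduced a scheme $X$, whose geometric points are the semisimple two-dimensional mod $p$ representations of $G_F$, and a quotient morphism
$$\sL:\Spec Z(\cH^{(1)}_{\bbF_q})\longrightarrow X.$$
A geometric point $v$ of the source then carries a Galois representation $\rho_{\sL(v)}$. It also carries a Hecke module $\Sph(v)$, the fibre of the spherical module of \cite{PS23}. The comparison theorem \cite[Thm. 8.9]{PS} states that, for $F/\bbQ_p$ and $v$ supersingular, Grosse-Kl\"onne's functor $M\mapsto V(M)$ \cite{GK18} takes $\Sph(v)$ to $\rho_{\sL(v)}$. It has since been applied to singularity categories by Dupr\'e \cite{Du26}.

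\vskip5pt
The functor $V$ is built from a torsion module $\Delta(M)$, whose dual is a lattice in a Lubin-Tate $(\varphi,\Gamma)$-module $D(M)$. The proof in \cite{PS}, cf. also \cite{PS19a,PS19b}, runs through this construction backwards. Following Berger \cite{Be10}, it first determines the $(\varphi,\Gamma)$-modules of all absolutely irreducible representations. It then produces a $\psi$-stable lattice by the method of \cite{GK16}, and recognizes $\Delta(M)$ through a uniqueness theorem for such lattices. It also needs the bijectivity of $M\mapsto V(M)$, the compatibility of both correspondences with twists, and a separate argument for the determinant of Frobenius.

\vskip5pt
In this note we go forwards, which makes all of these steps unnecessary. Our main point (Thm. \ref{eigen}) is that a single nonzero vector $e$ in a $(\varphi,\Gamma)$-module, satisfying
$$\varphi^n(e)=c\,t^{-h(q-1)}\big(1+O(t)\big)e\qquad\text{and}\qquad\gamma(e)=\omega_f(\gamma)^s\big(1+O(t)\big)e,$$
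yields a Galois eigenvector over the unramified extension of degree $n$. One multiplies $e$ by a fractional power of $t$ and reduces modulo the maximal ideal. This gives the actions of inertia and of Frobenius together, for all twists and all coefficient fields. On the other hand, $\Delta(M)$ is a sum of two copies of $k((t))/tk[[t]]$, and the constant term on one copy is such a vector $e\in D(M)$. The result is a closed formula for $V(M)$ (Prop. \ref{formula}), which contains the comparison theorem (Thm. \ref{comparison}). From \cite{GK18} we use only the construction of the functor.

\vskip5pt
The formula also shows that the comparison theorem holds for exactly one normalization of the square of Grosse-Kl\"onne's generator $T_\omega$. It is the normalization with which \cite{PS} computes. It differs by an inverse and a sign from a literal reading of the equality $T_\omega=U$ stated there. We determine $V(M)$ under both readings, cf. \ref{normalization} and \ref{literal}.

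\vskip5pt
No result of \cite{PS} is assumed. We construct $\sL$ and the Galois parametrization of $X$ by formulas valid on all fibres at once (Thm. \ref{moduli}). The involution $\sigma$ used for this is a dot action of the Weyl group, a point of view taken in \cite{S26}. In an appendix we deduce the classification \cite[10.7, 10.10]{PS} from Thm. \ref{eigen}.

\vskip5pt
The ingredients of Thm. \ref{eigen} have classical origins. Reading tame inertia from valuations goes back to Serre \cite{Se72} and Raynaud \cite{Ra74}. The fractional power of $t$ is the one used in \cite{Be10,PS}. Composing a Galois element with a power of $\varphi$, in order to make it linear, is Fontaine's device for defining Weil-Deligne representations \cite{Fo94}. Finally, Lemmas \ref{model} and \ref{dual} are an explicit form of the passage from torsion standard cyclic modules to their duals, studied in \cite{GK16,GK18}.

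\vskip5pt
Notation: We write $q=p^f$ and fix a uniformizer $\pi\in o_F$ and a separable closure $\overline F$, with residue field $\Fb$. The unramified extension of $F$ of degree $n$ is $F_n$. The letter $k$ stands for a finite extension of $\bbF_q$ inside $\Fb$. Representations are continuous. References to \cite{GK18,PS,PS23} follow the numbering of the arXiv versions.

\section{Reminders on tame Galois representations}

\begin{Pt}
Choose $\pi_{nf}\in\overline F$ with $\pi_{nf}^{q^n-1}=-\pi$. The fundamental character $\omega_{nf}:G_{F_n}\to\bbF_{q^n}^\times$ sends $g$ to the residue class of $g(\pi_{nf})/\pi_{nf}$. Its $\frac{q^n-1}{q-1}$-th power is the restriction of $\omega_f$. For $\alpha\in\Fb^\times$, let $\mu_\alpha$ be the unramified character of $G_F$ with value $\alpha$ on the geometric Frobenius.

For $h\in\bbZ$ and $c\in\Fb^\times$, let $\chi_{h,c}$ be the product of $\omega_{nf}^h$ with the unramified character of $G_{F_n}$ taking the value $c$ on the geometric Frobenius of $F_n$. We write $\Ind\chi_{h,c}$ for its induction to $G_F$, which has determinant $\omega_f^h\mu_{(-1)^{n-1}c}$. In the notation of \cite{Be10,PS}, one has $\ind(\omega_{nf}^h)=\Ind\chi_{h,(-1)^{n-1}}$, and therefore
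\begin{equation}\label{ind}
\ind(\omega_{nf}^h)\otimes\omega_f^s\mu_\alpha\simeq\Ind\chi_{h+s\frac{q^n-1}{q-1},\;(-1)^{n-1}\alpha^n}.
\end{equation}
\end{Pt}

\begin{Pt}\label{tame}
The integer $h$ is \emph{$q$-primitive} if $h,qh,\dots,q^{n-1}h$ are distinct modulo $q^n-1$. We use the standard classification \cite[5.1]{V04}. The irreducible $n$-dimensional representations of $G_F$ over $\Fb$ are the $\Ind\chi_{h,c}$ with $h$ $q$-primitive. Two of them are isomorphic if and only if they have the same $c$, and their exponents $h$ agree modulo $q^n-1$ up to multiplication by a power of $q$.
\end{Pt}

\section{The scheme $X$ and the morphism $\sL$}

\begin{Pt}\textbf{The center.}\label{center}
Let $\bbT$ be the diagonal torus of ${\rm GL}_2(\bbF_q)$. We write $\lambda=(a,b)\in(\bbZ/(q-1))^2$ for its character $\diag(t_1,t_2)\mapsto t_1^at_2^b$, and put $w\lambda=(b,a)$. Let $U\in\cH^{(1)}_{\bbF_q}$ be the standard generator of length zero.

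Vign\'eras' description of the center, cf. \cite[2.3]{PS23}, reads as follows. The scheme $S:=\Spec Z(\cH^{(1)}_{\bbF_q})$ is the union of planes $S_\lambda=\bbA^1\times\bbG_m$, one for each $\lambda$, with coordinates $(x,z)$. For $\lambda\neq w\lambda$, the planes $S_\lambda$ and $S_{w\lambda}$ are glued transversally along $x=0$, and there are no other identifications. Here $z=U^2$, and $x=E(1,0)\varepsilon_\lambda+E(0,1)\varepsilon_{w\lambda}$ in terms of the Bernstein basis and the idempotents of $\bbT$.

We denote geometric points by $v=(\lambda,x,z)$, and call them \emph{supersingular} if $x=0$. The simple supersingular modules over $\Fb$ are the $\Sph(\lambda,0,z)$ \cite[Thm. E]{PS23}. This module has dimension two, with $\bbT$ acting through $\lambda\oplus w\lambda$ and $U^2$ through $z$.
\end{Pt}

\begin{Def}\label{rho}
Let $v=((a,b),x,z)\in S(\Fb)$. If $x\neq0$, put
$$\rho(v):=\omega_f^{a+1}\mu_x\oplus\omega_f^b\mu_{z/x}.$$
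If $x=0$, represent $a,b$ by integers with $0\leq a-b\leq q-1$ and put, with $n=2$,
$$\rho(v):=\Ind\chi_{a+1+qb,\,-z}\simeq\ind(\omega_{2f}^{a-b+1})\otimes\omega_f^b\mu_{\sqrt z}.$$
\end{Def}

\begin{Lem}\label{fibres}
The map $\rho$ is well defined, and is a bijection from the supersingular points to the classes of irreducible two-dimensional representations. It maps the other points onto the classes of sums of two characters, and there its fibres are the orbits of the involution
$$\sigma((a,b),x,z):=((b-1,a+1),z/x,z).$$
\end{Lem}

\begin{proof}
A point with $x\neq0$ amounts to an ordered pair of characters, and $\sigma$ reverses the order.

For $x=0$, let $\Lambda$ be the set of pairs of integers with $0\leq a-b\leq q-1$, modulo translation by $(q-1,q-1)$. By Euclidean division,
$$(a,b)\longmapsto a+1+qb=(a-b+1)+(q+1)b$$
identifies $\Lambda$ with the classes modulo $q^2-1$ not divisible by $q+1$, which are the $q$-primitive ones. Multiplication by $q$ becomes the involution $(a,b)\mapsto(b+q-1,a)$. Its orbits correspond bijectively to the sets $\{\lambda,w\lambda\}$: a character $\lambda\neq w\lambda$ has one lift to $\Lambda$, and $\lambda=w\lambda$ has two lifts $(b,b)$ and $(b+q-1,b)$, which are exchanged. Now apply \ref{tame}.
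\end{proof}

\begin{Pt}\textbf{The chains and the morphism.}\label{chains}
Let $\nu\in\{-1,0,\dots,q-3\}$. Put $l=\frac{q-1}2$ if $\nu$ is even and $l=\frac{q+1}2$ if $\nu$ is odd. Take projective lines $\cC_0,\dots,\cC_{l-1}$ over $\bbF_q$ and glue $\infty=[1:0]\in\cC_{i-1}$ to $0=[0:1]\in\cC_i$ for $0<i<l$. Set
$$X_\nu:=(\cC_0\cup\dots\cup\cC_{l-1})\times\bbG_m\qquad\text{and}\qquad X:=\coprod_\nu X_\nu.$$
This is the scheme $X(q)_{\bbF_q}$ of \cite{PS}.

Put $\lambda_i:=(\lfloor\nu/2\rfloor+i,\lceil\nu/2\rceil-i)$. Then $w\lambda_{i+1}$ is $\lambda_{-i-1}$ for $\nu$ even and $\lambda_{-i}$ for $\nu$ odd. So the sets $\{\lambda_i,w\lambda_{i+1}\}$, $0\leq i<l$, partition the characters with $a+b\equiv\nu$. They are the orbits of $\sigma$ on these characters. They have two elements, unless $\nu$ is odd and $i\in\{0,l-1\}$.

We let $\sL$ preserve $z$ and define its other coordinate as follows. For an orbit with two elements, take
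$$S_{\lambda_i}\to\cC_i,\ (x,z)\mapsto[x:1]\qquad\text{and}\qquad S_{w\lambda_{i+1}}\to\cC_i,\ (x,z)\mapsto[z:x].$$
In the two remaining cases, take
$$S_{\lambda_0}\to\cC_0,\ (x,z)\mapsto[x^2+z:x]\qquad\text{and}\qquad S_{\lambda_{l-1}}\to\cC_{l-1},\ (x,z)\mapsto[x:x^2+z].$$
The planes which are glued in $S$ are $S_{\lambda_i}$ and $S_{w\lambda_i}$ for $0<i<l$. On both of them, the locus $x=0$ goes to the node $\cC_{i-1}\cap\cC_i$. We thus obtain a morphism $\sL:S\to X$.
\end{Pt}

\begin{Th}\label{moduli}
The morphism $\sL$ is faithfully flat, and so is a quotient morphism. There is a unique bijection $\iota$ from $X(\Fb)$ to the classes of semisimple two-dimensional representations of $G_F$ over $\Fb$ such that $\iota\circ\sL=\rho$. The fibre of $X_\nu$ at $z$ corresponds to the determinant $\omega_f^{\nu+1}\mu_z$. The twists $(\lambda,x,z)\mapsto(\lambda+(s,s),\alpha x,\alpha^2z)$ pass to $X$, where they correspond to tensoring with $\omega_f^s\mu_\alpha$.
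\end{Th}

\begin{proof}
The locus $x=0$ maps isomorphically onto a closed subscheme $X_{\rm irr}\subset X$, namely $\bbG_m$ times the nodes and the two endpoints of each even chain. Along this locus, the branches of $S$ correspond one-to-one to those of $X$. Each branch is mapped by $x$, $x/z$ or $x/(x^2+z)$, all of which are local equations of $x=0$. Hence $\sL$ is an isomorphism on the completions along this locus, and is flat there.

On the complement, $\sL$ either identifies two copies of $\bbG_m^2$ through $\sigma$, or is the map $(x,z)\mapsto(x+z/x,z)$ onto $\bbA^1\times\bbG_m$. It is therefore finite flat of degree two over $X\setminus X_{\rm irr}$, and its geometric fibres are the orbits of $\sigma$. This proves the first assertion, and \ref{fibres} gives $\iota$.

A twist permutes the planes, commutes with $\sigma$ and multiplies $x$, $z/x$ and $x+z/x$ by $\alpha$, so it passes to $X$. The determinant and the effect of twists are read off from \ref{rho}.
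\end{proof}

\begin{Pt}\label{same}
On the fibres $(\nu,z)=(0,1)$ and $(-1,1)$, our formulas for $\iota$ and $\sL$ are the defining formulas of \cite[4.5, 6.3]{PS}. The other fibres are reached there by twisting. Since $\rho$ commutes with twists, $\rho(v)=\iota(\sL(v))$ is the representation denoted by $\rho_{\sL(v)}$ in \cite{PS}.
\end{Pt}

\section{Galois eigenvectors from leading terms}

From now on, $F$ is a finite extension of $\bbQ_p$. For elements $e,e'$ of a vector space over a valued field, we write $e\sim e'$ if $e'=ue$ for a scalar $u$ with $|u-1|<1$.

\begin{Pt}\label{LT}
We recall the setting of \cite{KR09,Sch17}. Let $\phi(t)\in\pi t+t^q+\pi t^2o_F[[t]]$ be a Frobenius power series. Let $(\xi_j)_{j\geq0}$ generate the Tate module of its Lubin-Tate group, so that $\xi_0=0\neq\xi_1$ and $\phi(\xi_{j+1})=\xi_j$. The Lubin-Tate character $G_F\to\Gamma:=o_F^\times$ reduces to $\omega_f$ modulo $\pi$.

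Let $C$ be the tilt of $\bbC_p$. Its valuation ring $o_C=\varprojlim_{x\mapsto x^q}o_{\bbC_p}/\pi$ contains $\Fb$ and the element $t:=(\xi_0,\xi_1,\dots)$. The group $G_F$ acts isometrically on $C$, and acts on $E:=\bbF_q((t))$ through $\Gamma$. There is a multiplicative and $G_F$-equivariant map $C\to\bbC_p$, $x\mapsto x^\sharp$, such that $(x_0,x_1,\dots)^\sharp\equiv x_0\bmod\pi$. It induces the identity on the residue field $\Fb$.

Let $\varphi$ act on $C$ by $x\mapsto x^q$. On $k((t))=k\otimes_{\bbF_q}E$, let $\varphi$ and $\Gamma$ act $k$-linearly. An \'etale $(\varphi,\Gamma)$-module $D$ over $k((t))$ gives the $k$-representation $\sV(D):=(E^{\rm sep}\otimes_ED)^{\varphi=1}$ of $G_F$. The functor $\sV$ is an equivalence of categories, and the natural map
\begin{equation}\label{periods}
E^{\rm sep}\otimes_{\bbF_q}\sV(D)\longrightarrow E^{\rm sep}\otimes_ED
\end{equation}
is bijective \cite[3.2]{Sch17}.

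Fix $n\geq1$ and an element $y\in C$ with $y^{(q^n-1)/(q-1)}=t$.
\end{Pt}

\begin{Lem}\label{y}
For $g\in G_{F_n}$, one has $g(y)\sim\omega_{nf}(g)^q\,y$.
\end{Lem}

\begin{proof}
The equation $\phi(\xi_1)=0$ gives $\xi_1^{q-1}\sim-\pi$. As $q>2$, it follows that $|\xi_1|>|\pi|$. From $t^{1/q}=(\xi_1,\xi_2,\dots)$ we then get $(t^{1/q})^\sharp\sim\xi_1$. So $\eta:=(y^{1/q})^\sharp$ satisfies $\eta^{q^n-1}\sim-\pi$, and $\eta/\pi_{nf}$ is a unit with residue class in $\bbF_{q^n}$. This class is fixed by $g$. Hence $g(\eta)/\eta$ has residue class $\omega_{nf}(g)$, and so does $g(y^{1/q})/y^{1/q}$.
\end{proof}

\begin{Th}\label{eigen}
Let $D$ be an \'etale $(\varphi,\Gamma)$-module over $k((t))$. Let $h,s\in\bbZ$ and $c\in k^\times$. Suppose that some nonzero $e\in D$ satisfies
$$\varphi^n(e)\sim c\,t^{-h(q-1)}e\qquad\text{and}\qquad\gamma(e)\sim\omega_f(\gamma)^se\quad\text{for all }\gamma\in\Gamma.$$
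Then $\Fb\otimes_k\sV(D)$ contains the character $\chi_{qh,c}\,\omega_f^s$ of $G_{F_n}$. If moreover $\dim D=n$ and $h$ is $q$-primitive, then
$$\Fb\otimes_k\sV(D)\simeq(\Ind\chi_{h,c})\otimes\omega_f^s.$$
\end{Th}

\begin{proof}
Put $V=\sV(D)$. Extending scalars in (\ref{periods}) along the multiplication map $E^{\rm sep}\otimes_{\bbF_q}k\to C$ gives an identification
$$C\otimes_kV=C\otimes_{k((t))}D.$$
We equip this space with the maximum norm for a $k$-basis of $V$, which does not depend on the basis. Put $\tilde e:=y^h\otimes e\neq0$.

Let $g\in G_{F_n}$ be any lift of the geometric Frobenius of $F_n$. The automorphism $x\mapsto g(x)^{q^n}$ of $C$ is the identity on $\Fb$. So the operator $g\varphi^n$, which commutes with (\ref{periods}), induces an operator $\Phi$ on our space. It is given by
$$\Phi(x\otimes v)=g(x)^{q^n}\otimes gv\quad(v\in V),\qquad\Phi(x\otimes d)=g(x)^{q^n}\otimes g\varphi^n(d)\quad(d\in D).$$
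The second formula, the equality $y^{q^n}=t^{q-1}y$ and \ref{y} give
\begin{equation}\label{Phi}
\Phi(\tilde e)\sim g(t^{q-1}y)^h\otimes c\,g(t)^{-h(q-1)}\omega_f(g)^se\sim c\,\omega_{nf}(g)^{qh}\omega_f(g)^s\,\tilde e.
\end{equation}
The first formula shows that $\Phi$ raises norms to the power $q^n$. By (\ref{Phi}), we must have $\|\tilde e\|=1$. Thus $\tilde e$ lies in $o_C\otimes_kV$ and has a nonzero reduction $\bar e\in\Fb\otimes_kV$. Again by the first formula, the reduction of $\Phi$ is $1\otimes g$. So (\ref{Phi}) reduces to
$$g\bar e=\chi_{qh,c}(g)\,\omega_f(g)^s\,\bar e.$$
The lifts $g$ generate a dense subgroup of $G_{F_n}$, and $\bar e$ does not depend on $g$. This proves the first assertion.

By Frobenius reciprocity, there is a nonzero map $(\Ind\chi_{qh,c})\otimes\omega_f^s\to\Fb\otimes_kV$. Under the additional hypotheses, its source is irreducible and both sides have dimension $n$. Since $\Ind\chi_{qh,c}\simeq\Ind\chi_{h,c}$, the second assertion follows.
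\end{proof}

\section{Comparison with Grosse-Kl\"onne's functor}

In this section $\phi(t)=\pi t+t^q$, and the index $j$ runs through $\bbZ/2$.

\begin{Pt}\textbf{The functor.}\label{functor}
We recall the construction from \cite[sec. 4, Lem. 5.1]{GK18}. Let $M$ be an absolutely simple supersingular $\cH^{(1)}_k$-module. It has a basis $e_0,e_1$ of eigenvectors for the affine subalgebra. The length zero generator, called $T_\omega$ in \cite{GK18}, exchanges the lines $ke_0$ and $ke_1$. Define $c_j\in k^\times$ by $-T_\omega e_{j+1}=c_je_j$, so that $T_\omega^2$ acts by $c_0c_1$.

Let $\bbT$ act on $e_1$ by $\lambda=(a,b)$, and hence on $e_0$ by $(b,a)$. One lets $t$ act on $M$ by zero, and $\gamma\in\Gamma$ by $T_{\diag(\overline\gamma,1)}^{-1}$. Thus
$$\gamma e_0=\omega_f(\gamma)^{-b}e_0\qquad\text{and}\qquad\gamma e_1=\omega_f(\gamma)^{-a}e_1.$$
The weights of $M$ are integers $0\leq k_0,k_1\leq q-1$, not both $0$ and not both $q-1$, with $k_0\equiv a-b\equiv-k_1\bmod(q-1)$. In particular $k_0+k_1=q-1$, and we may represent $a,b$ by integers with $a-b=k_0$.

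Let $k[[t]][\varphi]$ be the skew polynomial ring with $\varphi t=t^q\varphi$. The module $\Delta=\Delta(M)$ is the quotient of $k[[t]][\varphi]\otimes_{k[[t]]}M$ by the submodule generated by the elements $1\otimes e_j+t^{k_j}\varphi\otimes T_\omega^{-1}e_j$. In other words, it is generated by $e_0,e_1$ subject to
\begin{equation}\label{relations}
te_j=0\qquad\text{and}\qquad t^{k_j}\varphi(e_{j+1})=c_je_j.
\end{equation}
The action of $\Gamma$ on $M$ extends to a semilinear action on $\Delta$ which commutes with $\varphi$.

Put $\Delta^*=\Hom_k(\Delta,k)$, with $(r\ell)(\delta)=\ell(r\delta)$ for $r\in k[[t]]$, and $(\gamma\ell)(\delta)=\ell(\gamma^{-1}\delta)$. Then $D(M):=\Delta^*\otimes_{k[[t]]}k((t))$ is an \'etale $(\varphi,\Gamma)$-module, and $V(M):=\sV(D(M))$. The Frobenius of $D(M)$ is defined as follows \cite[Lem. 1.1, Prop. 1.4]{GK18}. Let $\psi$ be the $k$-linear operator on $k((t))$ with $\psi(\varphi(x)x')=x\psi(x')$ and
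$$\psi(1)=q/\pi,\qquad\psi(t^i)=0\ \text{ for }0<i<q-1,\qquad\psi(t^{q-1})=1.$$
For $\ell,\ell'\in\Delta^*$ and $r\in k[[t]]$, one has $\ell'=r\varphi(\ell)$ in $D(M)$ whenever
\begin{equation}\label{adjoint}
\ell'\big(r'\varphi(\delta)\big)=\ell\big(\psi(rr')\delta\big)\qquad\text{for all }r'\in k[[t]]\text{ and }\delta\in\Delta.
\end{equation}
\end{Pt}

\begin{Lem}\label{model}
Let $P=k((t))/tk[[t]]$. Then $\Delta=Pe_0\oplus Pe_1$, with Frobenius
$$\varphi(xe_{j+1})=c_jt^{-k_j}\varphi(x)e_j\qquad(x\in k((t))).$$
Both summands are stable under $\Gamma$.
\end{Lem}

\begin{proof}
Since $k_j\leq q-1$, the formula defines an operator on $Pe_0\oplus Pe_1$. It satisfies (\ref{relations}), so we get a $k[[t]][\varphi]$-linear map $\Delta\to Pe_0\oplus Pe_1$.

Fix $j$ and put $\delta_i=\varphi^i(e_{j+i})\in\Delta$ for $i\geq0$. Applying $\varphi^i$ to (\ref{relations}) gives $t^{q^ik_{j+i}}\delta_{i+1}=c_{j+i}\delta_i$. Hence the cyclic modules $k[[t]]\delta_i$ increase with $i$, and $t^{N_i}\delta_i\in k^\times e_j$ for $N_i=\sum_{m<i}q^mk_{j+m}$. So $k[[t]]\delta_i$ has length at most $N_i+1$. Its image is generated by $t^{-N_i}e_j$ and has length exactly $N_i+1$. As $N_i\to\infty$, the union $\Delta_j$ of these modules maps isomorphically onto $Pe_j$. We conclude by noting that $\Delta=\Delta_0+\Delta_1$ and that $\Gamma$ preserves each line $k\delta_i$.
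\end{proof}

Let $\ct(x)$ be the constant term of $x\in k((t))$. The pairing $(r,x)\mapsto\ct(rx)$ identifies $k[[t]]$ with the dual of $P$. So $\Delta^*$ is free over $k[[t]]$ on the two forms $\ell_j(x_0e_0+x_1e_1):=\ct(x_j)$.

\begin{Lem}\label{dual}
In $D(M)$, one has $\varphi(\ell_{j+1})\sim c_j^{-1}t^{-k_{j+1}}\ell_j$, and $\gamma(\ell_0)\sim\omega_f(\gamma)^b\ell_0$ for $\gamma\in\Gamma$.
\end{Lem}

\begin{proof}
Put $u=1+(q/\pi)t^{q-1}\in k[[t]]$. For a Laurent series $x'=\sum\beta_it^i$, the definition of $\psi$ gives
\begin{equation}\label{ct}
\ct\big(\psi(t^{q-1}x')\big)=\beta_0+(q/\pi)\beta_{1-q}=\ct(ux').
\end{equation}
We check (\ref{adjoint}) for $\ell'=u\ell_j$, $\ell=\ell_{j+1}$ and $r=c_jt^{k_{j+1}}=c_jt^{q-1-k_j}$. If $\delta\in Pe_j$, both sides vanish. If $\delta=xe_{j+1}$, put $x'=c_jt^{-k_j}r'\varphi(x)$. The left-hand side is then $\ct(ux')$. The right-hand side is $\ct(\psi(rr')x)=\ct(\psi(t^{q-1}x'))$. They agree by (\ref{ct}), whence $u\ell_j=c_jt^{k_{j+1}}\varphi(\ell_{j+1})$.

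The form $\gamma(\ell_0)$ vanishes on $Pe_1$, so it equals $r_\gamma\ell_0$ for some $r_\gamma\in k[[t]]$. Evaluating at $e_0$ gives $r_\gamma(0)=\ell_0(\gamma^{-1}e_0)=\omega_f(\gamma)^b$.
\end{proof}

\begin{Prop}\label{formula}
One has $\Fb\otimes_kV(M)\simeq\rho\big(\lambda,0,-(c_0c_1)^{-1}\big)$.
\end{Prop}

\begin{proof}
Put $h=k_0+1=a-b+1$. Then $1\leq h\leq q$, so $h$ is $q$-primitive for $n=2$. Since $qk_0+k_1=h(q-1)$, Lemma \ref{dual} gives
$$\varphi^2(\ell_0)\sim(c_0c_1)^{-1}t^{-h(q-1)}\ell_0\qquad\text{and}\qquad\gamma(\ell_0)\sim\omega_f(\gamma)^b\ell_0.$$
Theorem \ref{eigen} now shows that
$$\Fb\otimes_kV(M)\simeq(\Ind\chi_{h,(c_0c_1)^{-1}})\otimes\omega_f^b\simeq\Ind\chi_{a+1+qb,\,(c_0c_1)^{-1}}.$$
By \ref{rho}, this is the assertion.
\end{proof}

\begin{Pt}\textbf{The normalization.}\label{normalization}
It remains to relate $c_0c_1$ to the scalar $z$ by which $U^2$ acts on $M$. This is a matter of convention: multiplying the generator $T_\omega$ by a central unit changes the $c_j$, and none of the other data in \ref{functor}. In \cite{PS}, the operators $t^{k_j}\varphi$ scale like $U^{-1}$ under unramified twists (proof of 8.7), and $(c_0,c_1)=(-1,1)$ when $z=1$ (proof of 8.8). That is,
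\begin{equation}\label{N}
c_0c_1=-z^{-1}.
\end{equation}
We adopt the same normalization. In \ref{functor} it is obtained by taking $T_\omega=\epsilon U^{-1}$ with $\epsilon^2=-1$, after enlarging $k$ to contain $\epsilon$. This is a permissible choice of generator: since $U^2$ is central, $U\mapsto\epsilon U^{-1}$ extends the identity of the affine subalgebra to an automorphism of $\cH^{(1)}_k$.
\end{Pt}

\begin{Th}\label{comparison}
On supersingular points, $\Sph(v)\rightsquigarrow\rho_{\sL(v)}$ is a bijection from the simple supersingular $\cH^{(1)}_{\Fb}$-modules to the irreducible two-dimensional representations of $G_F$ over $\Fb$, both taken up to isomorphism. It is the base change to $\Fb$ of Grosse-Kl\"onne's map $M\mapsto V(M)$, normalized as in \ref{normalization}.
\end{Th}

\begin{proof}
The first assertion follows from \ref{center}, \ref{fibres} and \ref{same}. Let $v=(\lambda,0,z)$ and let $M$ be a model of $\Sph(v)$ over some $k$. By \ref{formula} and (\ref{N}), we have $\Fb\otimes_kV(M)\simeq\rho(\lambda,0,z)=\rho_{\sL(v)}$.
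\end{proof}

\begin{Pt}\textbf{Remark.}\label{literal}
By \ref{formula} and \ref{fibres}, condition (\ref{N}) is necessary for the comparison as well as sufficient. If one inserts the equality $T_\omega=U$ of \cite[8.6]{PS} literally into \ref{functor}, then $c_0c_1=z$, and \ref{formula} gives $\rho(\lambda,0,-z^{-1})$. This representation has the same restriction to inertia as $\rho_{\sL(v)}$, but its determinant is $\omega_f^{a+b+1}\mu_{-1/z}$. So the normalization should be regarded as part of the statement of \cite[Thm. 8.9]{PS}.
\end{Pt}

\section{Appendix: The irreducible $(\varphi,\Gamma)$-modules in any dimension}

Let $\phi$ and $n$ be arbitrary again. For $\gamma\in\Gamma$, put $\overline f_\gamma:=\omega_f(\gamma)t/\gamma(t)\in1+t\bbF_q[[t]]$. The following result is due to Berger \cite{Be10} in the cyclotomic case and to P\'epin-Schmidt \cite{PS19b,PS} in general. It was not used above.

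\begin{Th}
Let $h$ be $q$-primitive, let $s\in\bbZ$, and let $\alpha\in\Fb^\times$ with $\alpha^n\in k$. The formulas
$$\gamma(e_j)=\omega_f(\gamma)^s\,\overline f_\gamma^{\,hq^j(q-1)/(q^n-1)}e_j\qquad(0\leq j\leq n-1),$$
$$\varphi(e_j)=e_{j+1}\quad(0\leq j<n-1),\qquad\varphi(e_{n-1})=(-1)^{n-1}\alpha^nt^{-h(q-1)}e_0$$
define an \'etale $(\varphi,\Gamma)$-module $D$ over $k((t))$ with basis $e_0,\dots,e_{n-1}$, and
$$\Fb\otimes_k\sV(D)\simeq\ind(\omega_{nf}^h)\otimes\omega_f^s\mu_\alpha.$$
In particular, the module attached to $\ind(\omega_{nf}^h)$ is defined over $\bbF_q((t))$.
\end{Th}

\begin{proof}
The map $\gamma\mapsto\overline f_\gamma$ is a continuous cocycle with values in the $\bbZ_p$-module $1+t\bbF_q[[t]]$. So the first formula defines a continuous semilinear action of $\Gamma$. It commutes with $\varphi$ because $\varphi(\overline f_\gamma)=\overline f_\gamma^{\,q}$ and, for $j=n-1$, because $\overline f_\gamma^{\,q-1}=(t/\gamma(t))^{q-1}$. The matrix of $\varphi$ is invertible, so $D$ is \'etale. Now apply \ref{eigen} with $e=e_0$ and $c=(-1)^{n-1}\alpha^n$, and use (\ref{ind}).
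\end{proof}

\end{document}
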